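# The exact complexity of distributed minimax optimization under second-order similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the numbers of communication rounds, client contacts and gradient calls needed for distributed convex–concave minimax optimization under second-order similarity. One method attains all three optima simultaneously. Compared with the SVOGS method of Zhou, Ye and Luo, it needs weaker assumptions and has no extra logarithmic factors. It is polynomially faster when the two players have different diameters or curvatures. The matching lower bounds hold for arbitrary randomized algorithms and under pairwise Hessian similarity.

## 1. Setting and results

### 1.1 Setting

Let $n\ge3$ and $0<\delta\le L$. We solve
$$\min_{x\in X}\max_{y\in Y} f(x,y),\qquad f=\frac1n\sum_{i=1}^n f_i,$$
where $Z=X\times Y\subseteq\mathbb R^d$ is nonempty, closed and convex. Node $i$ holds the differentiable function $f_i$. Node 1 is the server and the others are clients. Write $z=(x,y)$ and
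$$F_i=(\nabla_xf_i,-\nabla_yf_i),\quad F=\tfrac1n\textstyle\sum_iF_i,\quad G_i=F_i-F_1,\quad G=F-F_1.$$
Let $\mathcal N$ be the normal cone of $Z$, and let $\mathrm{Gap}(x,y)=\max_{Y}f(x,\cdot)-\min_{X}f(\cdot,y)$.

We always assume that the mean $f$ is convex–concave on $\mathbb R^d$. We use three classes of instances.

* **(A)** $F_1$ is $L$-Lipschitz, and $\frac1n\sum_i\|G_i(u)-G_i(w)\|^2\le\delta^2\|u-w\|^2$ for all $u,w$.
* **(B)** Each $f_i$ is $C^2$, with $\|\nabla^2f_i\|\le L$ and $\|\nabla^2f_i-\nabla^2f_j\|\le\delta$ everywhere, for all $i,j$.
* **(B+)** Condition (B) holds and every $f_i$ is convex–concave.

Condition (B) implies (A). Condition (B+) implies the assumptions on the $f_i$ in [1], and those imply (A) with $\delta$ and $L$ doubled. Our upper bounds assume only (A).

A *call* evaluates one $f_i$ and its gradient at any point. In a *round* the server selects a set of clients, and each selected client counts as one *contact*. Contacts are the "communication complexity" of [1]. The server may call $f_1$ between rounds. Costs are expectations, in the worst case over instances of all dimensions.

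In our algorithm, a contacted client only evaluates $F_i$ at one or two points. In our lower bounds, clients may be selected adaptively. A contacted client sees the whole past and may make any number of adaptive calls, and all answers become public at the end of the round.

### 1.2 Previous results

Building on [2–4], Zhou, Ye and Luo [1] proved the following bounds, which are the best we know of for this problem. Here $D$ is the diameter of $Z$, and $\mu\le\delta$ is the modulus of strong convexity–concavity.

| Target | Rounds | Contacts | Calls |
|---|---|---|---|
| Gap $\le\varepsilon$ | $O(\frac{\delta D^2}{\varepsilon})$ | $O(n+\frac{\sqrt n\delta D^2}{\varepsilon})$ | $\tilde O(n+\frac{(\sqrt n\delta+L)D^2}{\varepsilon}\log\frac1\varepsilon)$ |
| Gradient mapping norm $\le\varepsilon$ | $\tilde O(\frac{\delta D}{\varepsilon}\log\frac1\varepsilon)$ | $\tilde O((n+\frac{\sqrt n\delta D}{\varepsilon})\log\frac1\varepsilon)$ | $\tilde O((n+\frac{\sqrt nLD}{\varepsilon})\log\frac1\varepsilon)$ |
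| Relative distance $\le\theta$ | $O(\frac\delta\mu\log\frac1\theta)$ | $O((n+\frac{\sqrt n\delta}\mu)\log\frac1\theta)$ | $\tilde O((n+\frac{\sqrt n\delta+L}\mu)\log\frac1\theta)$ |

The lower bounds of [1] concern linear-span algorithms with uniformly sampled clients. Moreover, the instance behind the contact bound [1, Theorem 4] violates that paper's assumption $\|\nabla^2f_i-\nabla^2f\|\le\delta$ for large $n$. It has a client Hessian of norm at least $\sqrt n\delta/8$, while $\|\nabla^2f\|\le\delta/(4\sqrt n)$. Rescaling the instance loses the factor $\sqrt n$, so the necessity of that factor was not established under the stated assumptions.

The closest related results are these.

* On one machine, Kovalev and Gasnikov [5] attain the optimal rate $L/\sqrt{\mu_x\mu_y}$ for unequal curvatures.
* For mean-square smooth finite sums, Luo et al. [6] match the unbalanced lower bounds of Han et al. [7] up to logarithms. Zhou [8] obtains the residual complexity $\Theta(n+\sqrt nLR/\varepsilon)$ for linear-span algorithms, and asks whether the lower bound holds for unrestricted ones. These works do not treat similarity or rounds.
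* For individually smooth convex–concave components, the best bounds we know are $\Omega(n+LD^2/\varepsilon)$ [7] and $O(n+\sqrt nLD^2/\varepsilon)$ [9]. Peng et al. [10] closed the analogous gap for nonconvex and Polyak–Łojasiewicz minimization.
* For minimization under similarity, the optimal round and contact rates are attained by different methods [3, 11]. Wang [12] studies intermediate participation and leaves a polynomial gap.

### 1.3 Results

For $0<\rho\le\sigma$ put
$$\Gamma(\rho,\sigma)=\max\Big\{\frac{\sqrt n\,\delta}{\sqrt{\rho\sigma}},\ n^{3/4}\sqrt{\frac\delta\rho}\Big\}.$$
Theorems 1–3 assume (A), with the parameters known to the algorithm. The roles of $x$ and $y$ may be exchanged.

**Theorem 1 (duality gap).** Let $X,Y$ have diameters at most $D_x\ge D_y$, and let $0<\varepsilon\le\delta D_y^2$. One can find, with probability one, a point of $Z$ with gap at most $\varepsilon$ using
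$$O\Big(\frac{\delta D_xD_y}\varepsilon\Big)\text{ rounds},\qquad O(C_1)\text{ contacts},\qquad O\Big(C_1+\frac{LD_xD_y}\varepsilon\Big)\text{ calls},$$
where $C_1=n+\sqrt n\,\delta D_xD_y/\varepsilon+n^{3/4}D_x\sqrt{\delta/\varepsilon}$.

**Theorem 2 (residual).** Suppose a saddle point lies within distance $R$ of the starting point, and $0<\varepsilon\le\delta R$. One can find, with probability one, $p\in Z$ and $v\in F(p)+\mathcal N(p)$ with $\|v\|\le\varepsilon$ using
$$O\Big(\frac{\delta R}\varepsilon\Big)\text{ rounds},\qquad O\Big(n+\frac{\sqrt n\delta R}\varepsilon\Big)\text{ contacts},\qquad O\Big(n+\frac{(\sqrt n\delta+L)R}\varepsilon\Big)\text{ calls}.$$

Since projections are nonexpansive, $\|v\|$ also bounds the norm of the gradient mapping at $p$.

**Theorem 3 (distance).** Let $f$ be $\mu_x$-strongly convex and $\mu_y$-strongly concave, with $0<\mu_x\le\mu_y\le\delta$ and saddle point $z^*$. Put $\bar\mu=\sqrt{\mu_x\mu_y}$ and $\|z\|_M^2=\mu_x\|x\|^2+\mu_y\|y\|^2$. For $0<\theta\le1/2$, starting from $z_0$, one can find $\hat z\in Z$ with $\mathbb E\|\hat z-z^*\|_M^2\le\theta^2\|z_0-z^*\|_M^2$ using
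$$O\Big(\frac\delta{\bar\mu}\log\frac1\theta\Big)\text{ rounds},\qquad O(C_3)\text{ contacts},\qquad O\Big(C_3+\frac L{\bar\mu}\log\frac1\theta\Big)\text{ calls},$$
where
$$C_3=n+\frac{n\log(1/\theta)}{\log\big(1+n/\Gamma(\mu_x,\mu_y)\big)}.$$

**Theorem 4 (optimality).** Restrict to $\varepsilon\le\delta D_y^2/256$ in Theorem 1, to $\varepsilon\le\delta R/8$ in Theorem 2, and to $\mu_y\le\delta/2$, $\theta\le1/4$ in Theorem 3. In the last case take the target to be $\|\hat z-z^*\|_M\le\theta\|z_0-z^*\|_M$.

Suppose a randomized algorithm with finite costs reaches the target with probability at least $3/4$ on every instance satisfying (B). Then each of its three costs is at least an absolute constant times the stated bound. Instances satisfying (B+) suffice for Theorem 2, and whenever $D_x=D_y$ or $\mu_x=\mu_y$.

These results improve on previous work in five ways.

1. **No extra logarithms.** For $D_x=D_y=D$, Theorem 1 keeps the rounds and contacts of SVOGS and uses $O(n+(\sqrt n\delta+L)D^2/\varepsilon)$ calls. Theorem 2 also replaces $\sqrt nL$ by $\sqrt n\delta+L$.
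2. **Polynomial gains.** For unbalanced problems, the rounds and the terms containing $\sqrt n\delta$ or $L$ shrink by a factor $D_x/D_y$ or $\sqrt{\mu_y/\mu_x}$.
3. **Fewer contacts in the balanced case.** For $\mu_x=\mu_y=\mu$ we have $C_3\asymp n+n\log(1/\theta)/\log(1+\sqrt n\mu/\delta)$. This is $O(n)$ when $\delta/\mu=n^{1/4}$ and $\theta=1/n$. So the term $n\log(1/\theta)$, which appears in both the upper bound and the stated lower bound of [1], is not always necessary.
4. **Unrestricted lower bounds.** The factor $\sqrt n$ is necessary under the actual assumptions of [1]. Taking $\delta=L$ closes the gap between [7] and [9], and answers the question of [8].
5. **No trade-off between the resources.** Let $T^*$ and $C^*$ be the optimal numbers of rounds and contacts. If a round may contact at most $s$ clients, splitting our rounds gives the optimal round count $\Theta(T^*+C^*/s)$. With a dummy variable $y$ and $\mu_y=\delta$, Theorem 3 attains the round rate of [3] and the contact rate of [11] for minimization at once.

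The lower bounds use very high dimension. The one for the $n^{3/4}$ term uses nonconvex components, and we do not claim that this term is necessary under (B+).

## 2. Upper bounds

Let $\mathrm{diag}(\rho,\sigma)$ act as $\rho$ on $x$ and as $\sigma$ on $y$. Write $\|z\|_M^2=\langle Mz,z\rangle$ and $\lambda_0=\delta/\sqrt n$. A procedure has *cost* $[\kappa,c]$ if in expectation it uses $O(\delta\kappa)$ rounds, $O(L\kappa)$ server calls and $O(c)$ contacts. It then makes $O(c+L\kappa)$ calls in total.

By Jensen's inequality $G$ is $\delta$-Lipschitz, so $F_1+\delta I$ is monotone. Let $\hat G_b(u,w)$ be the mean of $G_i(u)-G_i(w)$ over $b$ fresh independent uniform indices. It takes one round and at most $b$ contacts. It is unbiased, and
$$\mathbb E\|\hat G_b(u,w)-G(u)+G(w)\|^2\le\delta^2\|u-w\|^2/b.\tag{1}$$

A *model anchored at $w$* is an operator
$$S(z)=F_1(z)+Bz+a+G(z)-G(w)+\mathcal N(z),$$
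where the server knows $w$, $a$ and $B=\mathrm{diag}(b_x,b_y)\succeq0$, and $\|B\|=O(\delta)$. One *full round*, which contacts all clients, turns $F+\mathcal N$ into a model. One full round also moves the anchor of a model without changing the operator.

A model is the saddle operator on $Z$ of a convex–concave function $\varphi$, equal to $f$ plus a quadratic. It has *type* $M=\mathrm{diag}(\rho,\sigma)$ if $\varphi$ is $\rho$-strongly convex and $\sigma$-strongly concave. It then has a unique zero $z^\circ=(x^\circ,y^\circ)$, and for $p,z\in Z$ and $v\in S(p)$,
$$\|p-z^\circ\|_M\le\|v\|_{M^{-1}},\tag{2}$$
$$\langle v,p-z\rangle\ge\varphi(p_x,y)-\varphi(x,p_y)+\tfrac12\|p-z\|_M^2.\tag{3}$$

### 2.1 The server's subproblems

The first lemma is a known consequence of anchored extragradient methods [5, 13]. We include a proof.

**Lemma 1.** Let $A$ be $\ell$-Lipschitz and $\alpha$-strongly monotone on $\mathbb R^d$. Given $u$ and $\eta\in(0,1]$, $O(\ell/(\eta\alpha))$ evaluations and projections yield $p\in Z$ and $h\in A(p)+\mathcal N(p)$ with $\|h\|\le\eta\alpha\|p-u\|$.

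*Proof.* Put $\lambda=3\ell$, $z_0=u$ and $g_0=0$. For $k\ge0$ set
$$c=\frac{u+kz_k}{k+1},\qquad c'=c-\frac{g_k}{k+1},\qquad z_{k+1}=\mathrm{proj}_Z\big(c-A(c')/\lambda\big),$$
$$h_{k+1}=A(z_{k+1})-A(c')+\lambda(c-z_{k+1})\in(A+\mathcal N)(z_{k+1}),\qquad g_{k+1}=\frac{k+1}\lambda h_{k+1}.$$
Let $e=(k+1)(A(z_{k+1})-A(c'))/\lambda$ and $\Delta=g_{k+1}-g_k$. Then $(k+1)(z_{k+1}-c')=e-\Delta$. Hence $\|e\|\le\|e-\Delta\|/3$, so $\|e\|\le\|\Delta\|/2$. Also
$$e-g_{k+1}=k(z_{k+1}-z_k)+z_{k+1}-u=(k+1)(z_{k+1}-z_k)+z_k-u.$$
With $V_k=\langle g_k,z_k-u\rangle+\frac12\|g_k\|^2$, monotonicity gives
$$0\le\langle kg_{k+1}-(k+1)g_k,\,z_{k+1}-z_k\rangle=V_k-V_{k+1}+\langle\Delta,e\rangle-\tfrac12\|\Delta\|^2\le V_k-V_{k+1}.$$
Thus $V_k\le0$.

Let $z^\circ$ be the zero of $A+\mathcal N$. Since $\langle g_k,z_k-z^\circ\rangle\ge0$, we get $\|g_k\|\le2\|u-z^\circ\|$. For $k=\lceil12\ell/(\eta\alpha)\rceil$ this gives $\|h_k\|\le\frac{\eta\alpha}2\|u-z^\circ\|$. Strong monotonicity then gives $\|z_k-z^\circ\|\le\frac12\|u-z^\circ\|$, so $\|u-z^\circ\|\le2\|z_k-u\|$. Return $(z_k,h_k)$. ∎

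### 2.2 Accelerating noisy extragradient steps

Fix a model $S$ of type $M=\mathrm{diag}(\rho,\sigma)$, a point $w$, a matrix $\Lambda=\mathrm{diag}(\lambda_x,\lambda_y)\succ0$ and a number $\beta\ge0$.

A *step* maps any $u\in\mathbb R^d$ to points $p\in Z$ and $u^+=u-\Lambda^{-1}(v+\zeta)$. Here $v\in S(p)$, and $\zeta$ has mean zero given the past and $p$. We require that, given the past,
$$\mathbb E\big[\|u^+-p\|_\Lambda^2-\|u-p\|_\Lambda^2+\|\zeta\|_{\Lambda^{-1}}^2\big]\le\beta\,\mathbb E\|p-w\|_M^2.\tag{4}$$
This is a noisy hybrid proximal extragradient step [14]. We apply Nesterov extrapolation between blocks of steps, in the spirit of [15, 16]. In our applications, either all variables take finitely many values or the lemma is applied pathwise, so all moments are finite.

**Lemma 2.** Let $m=\lceil48\lambda_y/\sigma\rceil$ and $K=\lceil14\sqrt{1+\lambda_x/(m\rho)}\,\rceil$, and assume $\beta K\le1/12$. From any $z_0$, $mK$ steps produce $z'\in Z$ with
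$$\mathbb E\|z'-z^\circ\|_M^2\le\tfrac14\|z_0-z^\circ\|_M^2+33\beta K\,W,\qquad W:=\|w-z^\circ\|_M^2.$$

*Proof.* Put $A_0=0$. Define $\tau_k\in(0,1]$ and $A_k=\tau_k^{-2}$ by $(1-\tau_k)A_k=A_{k-1}$. Then $\tau_1=1$ and $1/\tau_k\ge(k+1)/2$. Hence $A_K\ge K^2/4$, and $A_k\le3A_{k-1}$ for $k\ge2$.

*The method.* Let $(x_0,y_0)=z_0$ and $s_0=x_0$. Block $k=1,\dots,K$ starts at
$$u_0=\big((1-\tau_k)x_{k-1}+\tau_ks_{k-1},\ y_{k-1}\big)$$
and takes the steps $u_t\mapsto(p_t,u_{t+1})$ for $0\le t<m$. It then sets
$$(x_k,y_k)=\frac1m\sum_tp_t,\qquad s_k=s_{k-1}+(u_m-u_0)_x/\tau_k.$$
The output is $z'=(x_K,y_K)$.

*Notation.* For $k\ge1$ let $\hat y_k$ maximize $\varphi(x_k,\cdot)$ on $Y$, and let $\Delta_k=\varphi(x_k,\hat y_k)-\varphi(z^\circ)$. Put $\hat y_0=y^\circ$, $\Delta_0=0$, and
$$e_k=\|y_k-\hat y_k\|^2,\qquad d_k=\|y_k-\hat y_{k-1}\|^2,\qquad R_k=\frac{\lambda_x}{2m}\|s_k-x^\circ\|^2.$$
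Comparing both terms of $\Delta_k$ with $\varphi(x_k,y^\circ)$ gives
$$\rho\|x_k-x^\circ\|^2+\sigma\|\hat y_k-y^\circ\|^2\le2\Delta_k\qquad(k\ge1).\tag{5}$$

*One block.* Let $x=(1-\tau_k)x_{k-1}+\tau_kx^\circ$, $z=(x,\hat y_k)$ and $\tilde z=(x,y_{k-1})$. Expanding squares,
$$\begin{aligned}2\langle v_t,p_t-z\rangle={}&\|u_t-z\|_\Lambda^2-\|u_{t+1}-z\|_\Lambda^2+\|u_{t+1}-p_t\|_\Lambda^2-\|u_t-p_t\|_\Lambda^2\\&-2\langle\zeta_t,p_t-\tilde z\rangle+2\langle\zeta_t,z-\tilde z\rangle.\end{aligned}$$
The point $\tilde z$ is fixed before the block, so $\langle\zeta_t,p_t-\tilde z\rangle$ has mean zero. The $\zeta_t$ are martingale differences, so Young's inequality gives
$$2\,\mathbb E\Big\langle\sum_t\zeta_t,z-\tilde z\Big\rangle\le\sum_t\mathbb E\|\zeta_t\|_{\Lambda^{-1}}^2+\lambda_y\mathbb E\|\hat y_k-y_{k-1}\|^2.$$
The $x$-components of $u_0-z$ and $u_m-z$ are $\tau_k(s_{k-1}-x^\circ)$ and $\tau_k(s_k-x^\circ)$. Sum over $t$, divide by $2m$, and use (3), (4) and Jensen's inequality. In expectation,
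$$\begin{aligned}&\varphi(x_k,\hat y_k)-\varphi(x,y_k)+\frac1{2m}\sum_t\|p_t-z\|_M^2\\&\qquad\le\tau_k^2(R_{k-1}-R_k)+\frac\sigma{48}\|\hat y_k-y_{k-1}\|^2+\frac\beta{2m}\sum_t\|p_t-w\|_M^2.\end{aligned}\tag{6}$$
We use four estimates.

* $\|\hat y_k-y_{k-1}\|^2\le3(e_k+d_k+e_{k-1})$.
* By (5), $\|p_t-w\|_M^2\le3\|p_t-z\|_M^2+6(1-\tau_k)\Delta_{k-1}+6\Delta_k+3W$.
* Since $\beta\le1/6$, we have $\frac{1-3\beta}{2m}\sum_t\|p_t-z\|_M^2\ge\sigma e_k/4$.
* $A_k(\varphi(x,y_k)-\varphi(z^\circ))\le A_{k-1}\Delta_{k-1}-\sigma A_kd_k/6$.

For $k=1$ the last estimate is strong concavity of $\varphi(x^\circ,\cdot)$. For $k\ge2$ it follows from convexity in $x$, the bound $A_{k-1}\ge A_k/3$, and
$$\varphi(x^\circ,y_k)\le\varphi(z^\circ),\qquad\varphi(x_{k-1},y_k)\le\varphi(x_{k-1},\hat y_{k-1})-\sigma d_k/2.$$

Put $\mathcal E_k=\Delta_k+3\sigma e_k/16$ and multiply (6) by $A_k$. In expectation,
$$A_k\mathcal E_k+R_k\le A_{k-1}\Delta_{k-1}+\tfrac\sigma{16}A_ke_{k-1}+R_{k-1}+3\beta(A_{k-1}\Delta_{k-1}+A_k\Delta_k)+\tfrac32\beta A_kW.$$
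The first two terms on the right sum to at most $A_{k-1}\mathcal E_{k-1}$ if $k\ge2$, and to $\sigma e_0/16$ if $k=1$.

*Summation.* Let $E^*=\max_{1\le k\le K}A_k\mathbb E\mathcal E_k$. Telescoping gives
$$E^*\le R_0+\tfrac\sigma{16}e_0+6\beta KE^*+\tfrac32\beta KA_KW.$$
Since $6\beta K\le1/2$,
$$E^*\le\Big(1+\frac{\lambda_x}{m\rho}\Big)\|z_0-z^\circ\|_M^2+3\beta KA_KW.$$
By (5), $\|z'-z^\circ\|_M^2\le4\Delta_K+2\sigma e_K\le11\mathcal E_K$. The claim follows from $A_K\ge K^2/4$ and $44/196<1/4$. ∎

### 2.3 Contraction by sampling

**Lemma 3.** Let $S$ be anchored at $w$ and have type $M=\mathrm{diag}(\rho,\sigma)$, with $\rho\le\sigma\le200\delta$. For $0<q\le1/2$, one can find $w'\in Z$ with $\mathbb E\|w'-z^\circ\|_M^2\le q^2\|w-z^\circ\|_M^2$ at cost
$$\Big[\frac{\log(1/q)}{\sqrt{\rho\sigma}},\ \frac{\delta^2\log(1/q)}{\rho^2q^2}\Big].$$

*Proof.* We implement a step with $\Lambda=4\delta I$ by a sampled version of extragradient sliding [3]. Given $u$, draw $g=\hat G_b(u,w)$. The operator
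$$A(z)=F_1(z)+Bz+a+g+4\delta(z-u)$$
is $3\delta$-strongly monotone and $O(L)$-Lipschitz. By Lemma 1, $O(L/\delta)$ server calls give $p$ and $h\in A(p)+\mathcal N(p)$ with $\|h\|\le\delta\|p-u\|$. Draw a fresh $g'=\hat G_b(p,w)$ and set
$$\hat v=h-4\delta(p-u)+g'-g,\qquad u^+=u-\hat v/(4\delta).$$

Let $\zeta_0$ and $\zeta$ be the sampling errors of $g$ and $g'$. Then $\hat v\in S(p)+\zeta$ and $\mathbb E\langle\zeta,\zeta_0\rangle=0$. Also
$$4\delta\|p-u^+\|=\|h+g'-g\|\le2\delta\|p-u\|+\|\zeta-\zeta_0\|.$$
By (1), the left side of (4) is at most
$$\mathbb E\Big[-2\delta\|p-u\|^2+\frac\delta{4b}\big(3\|p-w\|^2+2\|u-w\|^2\big)\Big]\le\frac{2\delta}b\,\mathbb E\|p-w\|^2.$$
So (4) holds with $\beta=2\delta/(\rho b)$.

In Lemma 2 we have $m=O(\delta/\sigma)$ and $K=O(\sqrt{\sigma/\rho})$. Take $b=\lceil176\delta K/(\rho q^2)\rceil$, so that $\beta K\le q^2/88$. Starting from $w$, apply Lemma 2 successively $j=\lceil\log_4(2/q^2)\rceil$ times, keeping the anchor fixed. The mean squared error is at most $(4^{-j}+44\beta K)W\le q^2W$. Each application takes $mK=O(\delta/\sqrt{\rho\sigma})$ steps and at most $2mKb=O(\delta^2/(\rho q)^2)$ contacts. ∎

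### 2.4 A certified proximal step

**Proposition 4.** Let $S$ be any model, let $u\in\mathbb R^d$, and let $\Lambda=\mathrm{diag}(\rho,\sigma)$ with $0<\rho\le\sigma\le\delta$. At cost $[1/\sqrt{\rho\sigma},\ n+\Gamma(\rho,\sigma)]$ one can find, with probability one, $p\in Z$ and $v\in S(p)$ with
$$\|v+\Lambda(p-u)\|_{\Lambda^{-1}}\le\tfrac13\|p-u\|_\Lambda.\tag{7}$$

We prove this in two passes. For $\rho\ge\lambda_0$ the proof uses only Lemmas 1 and 3. That case makes the next lemma available, and the same proof then covers $\rho<\lambda_0$.

**Lemma 5.** Assume Proposition 4 for $\rho=\lambda_0$. Let $S$ have type $M=\mathrm{diag}(\rho,\sigma)$, with $\rho<\lambda_0$ and $\rho\le\sigma\le\delta$. From any point, one can find a point of $Z$ whose $M$-distance to $z^\circ$ is at most half as large, with probability one and at cost $[1/\sqrt{\rho\sigma},\ \Gamma(\rho,\sigma)]$.

*Proof.* Let $\sigma_-=\min(\lambda_0,\sigma)$ and $\sigma_+=\max(\lambda_0,\sigma)$, so that $\sigma_-\sigma_+=\lambda_0\sigma$. Use Proposition 4 with $\Lambda=\mathrm{diag}(\lambda_0,\sigma_+)$ as the step. It has cost $[1/\sqrt{\lambda_0\sigma_+},\,n]$. By (7), inequality (4) holds pathwise with $\zeta=0$ and $\beta=0$.

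In Lemma 2 we have $m=\lceil48\lambda_0/\sigma_-\rceil$ and $K=O(\sqrt{\sigma_-/\rho})$. The number of steps is therefore $O(\lambda_0/\sqrt{\rho\sigma_-})=O(\Gamma(\rho,\sigma)/n)$. Multiplying by the cost of a step gives the claim. ∎

*Proof of Proposition 4.* We use recursive regularization [17, 18]. As in Zhou [8], sampled differences carry the operator estimate between stages, and their errors are treated as constant shifts.

Let $q=1/200$, $\rho_j=2^j\rho$, $\sigma_j=\max(\sigma,\rho_j)$ and $\Lambda_j=\mathrm{diag}(\rho_j,\sigma_j)$. Then $\Lambda_j\preceq\Lambda_{j+1}\preceq2\Lambda_j$. Write $\|\cdot\|_j$ and $\|\cdot\|_{j*}$ for the norms of $\Lambda_j$ and $\Lambda_j^{-1}$. Let $J$ be the first index with $\rho_J\ge\delta/q$.

*Stages.* Anchor $S_0=S+\Lambda(\cdot-u)$ at $w_0=u$ by a full round. At stage $j<J$ we have a model $S_j$ of type $\Lambda_j$, with anchor $w_j$ and zero $z_j$. Put $r_j=(\mathbb E\|w_j-z_j\|_j^2)^{1/2}$. We compute $w_{j+1}$ with $\mathbb E\|w_{j+1}-z_j\|_j^2\le q^2r_j^2$, and then an estimate $g_j$ of $G(w_{j+1})-G(w_j)$:

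* If $\rho_j\ge\lambda_0$, use Lemma 3, and take $g_j=\hat G_b(w_{j+1},w_j)$ with $b=\lceil\delta^2/(q\rho_j)^2\rceil$.
* If $\rho_j<\lambda_0$, use Lemma 5 eight times, and compute $g_j$ exactly by a full round.

Let $\xi_j=g_j-G(w_{j+1})+G(w_j)$. By (1),
$$(\mathbb E\|\xi_j\|_{j*}^2)^{1/2}\le q(1+q)r_j\le\tfrac32qr_j.$$
Define
$$S_{j+1}=S_j+(\Lambda_{j+1}-\Lambda_j)(\cdot-w_{j+1})+\xi_j.$$
Since $\xi_j-G(w_j)=g_j-G(w_{j+1})$, this is a model anchored at $w_{j+1}$. It has type $\Lambda_{j+1}$. Applying (2) to $S_{j+1}$ at the point $z_j$ gives
$$\|z_j-z_{j+1}\|_{j+1}\le\|z_j-w_{j+1}\|_j+\|\xi_j\|_{j*}.$$
By Minkowski's inequality,
$$r_{j+1}\le(\sqrt2+1+\tfrac32)qr_j\le4qr_j.\tag{8}$$

*Last stage.* Here $\Lambda_J=\rho_JI$. Drop the term $G(z)-G(w_J)$ from $S_J$. The remaining operator is known to the server and is $(\rho_J-\delta)$-strongly monotone. With $O(L/\delta)$ calls, Lemma 1 gives a point $p$ and a value $h$ of this operator at $p$ with $\|h\|\le q\rho_J\|p-w_J\|$.

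Then $s_J=h+G(p)-G(w_J)\in S_J(p)$ satisfies $\|s_J\|_{J*}\le2q\|p-w_J\|_J$. By (2),
$$\|p-w_J\|_J\le2\|w_J-z_J\|_J,\qquad\|s_J\|_{J*}\le4q\|w_J-z_J\|_J.$$

*Residual.* The vector
$$s=s_J-\sum_{j<J}\big[(\Lambda_{j+1}-\Lambda_j)(p-w_{j+1})+\xi_j\big]$$
belongs to $S_0(p)$. Since $\|\cdot\|_j\le\|\cdot\|_i$ for $j\le i$, inequality (8) gives
$$(\mathbb E\|p-w_{j+1}\|_j^2)^{1/2}\le2\sum_{i=j+1}^Jr_i\le9qr_j.$$
Using $\|\cdot\|_{0*}\le2^{j/2}\|\cdot\|_{j*}$, we obtain
$$(\mathbb E\|s\|_{0*}^2)^{1/2}\le11q\sum_{j\le J}2^{j/2}r_j\le12qr_0.$$
So with probability at least $1/2$ we have $\|s\|_{0*}\le r_0/4$. In that event (2) gives $\|p-u\|_0\ge3r_0/4$, and $v=s-\Lambda(p-u)$ satisfies (7).

The server knows the normal-cone component of $h$. One more full round therefore computes $s$ exactly and tests (7). We repeat the whole procedure until the test passes, which takes at most two attempts in expectation.

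*Cost.* We have $1/\sqrt{\rho_j\sigma_j}\le2^{-j/2}/\sqrt{\rho\sigma}$, so rounds and server calls sum geometrically. Stages with $\rho_j\ge\lambda_0$ use $O(\sum_j\delta^2/\rho_j^2)=O(n)$ contacts in total. A stage with $\rho_j<\lambda_0$ uses $O(\Gamma(\rho_j,\sigma_j))$ contacts, because $\Gamma(\rho_j,\sigma_j)\ge n$. Finally, $\Gamma(\rho_j,\sigma_j)\le2^{-j/2}\Gamma(\rho,\sigma)$. ∎

### 2.5 Proofs of Theorems 1–3

Take $S=F+\mathcal N$.

*Theorem 1.* Apply Proposition 4 once, with any $u\in Z$, $\rho=\varepsilon/(3D_x^2)$ and $\sigma=\varepsilon/(3D_y^2)$. The squared $\Lambda$-diameter of $Z$ is at most $2\varepsilon/3$. For every $z\in Z$, convexity–concavity and (7) give
$$f(p_x,y)-f(x,p_y)\le\langle v,p-z\rangle\le\tfrac43\|p-u\|_\Lambda\|p-z\|_\Lambda\le\varepsilon.$$

*Theorem 2.* Apply Proposition 4 at the starting point $u$, with $\Lambda=\lambda I$ and $\lambda=\varepsilon/(2R)$. By monotonicity, the zero $z^\circ$ of $S+\lambda(\cdot-u)$ satisfies $\|u-z^\circ\|\le R$. By (2) and (7), $\|p-z^\circ\|\le\|p-u\|/3$. Hence $\|p-u\|\le3R/2$ and $\|v\|\le\frac43\lambda\|p-u\|\le\varepsilon$. The contact bound follows from $\Gamma(\lambda,\lambda)\le n+\sqrt n\delta/\lambda$.

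*Theorem 3.* Write $\Gamma=\Gamma(\mu_x,\mu_y)$. If $\mu_x<\lambda_0$, apply Lemma 5 successively $\lceil\log_2(1/\theta)\rceil$ times, and note that $\Gamma\le n/\log(1+n/\Gamma)$.

Otherwise $t=n/\Gamma\ge1$ and $\delta^2/\mu_x^2=n/t^4$. Put $q=\max\{\theta,1/(1+t)\}$. Alternate a full round, which moves the anchor to the current point, with Lemma 3. Each repetition has cost $[\log(1/q)/\bar\mu,\ n]$, because $(1+t)^2\log(1+t)/t^4=O(1)$. We need $\lceil\log\theta/\log q\rceil\le2\log\theta/\log q$ repetitions, which gives the stated costs. ∎

A logarithmic denominator like the one in $C_3$ also occurs in finite-sum minimization [19].

## 3. Lower bounds

**Proposition 6.** Let $0<\mu_x\le\mu_y\le\delta/2$, $M=\mathrm{diag}(\mu_x,\mu_y)$, $r>0$, $0<\theta\le1/4$ and $z_0=0$. Let $Z$ be either $\mathbb R^d$ or $\{\mu_x\|x\|^2\le r^2\}\times\{\mu_y\|y\|^2\le r^2\}$.

Suppose an algorithm uses in expectation at most $T$ rounds, $C$ contacts and $Q$ calls, all finite, and achieves $\|\hat z-z^*\|_M\le\theta r$ with probability at least $3/4$. Suppose this holds on every $(\mu_x,\mu_y)$-strongly convex–concave instance satisfying (B) and $\|z^*\|_M\le r$. Then, with $C'=\min(C,Q)$,
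$$Q\gtrsim\frac L{\bar\mu}\log\frac1\theta,\qquad T\gtrsim\frac\delta{\bar\mu}\log\frac1\theta,$$
$$C'\gtrsim n+\frac{n\log(1/\theta)}{\log(1+\sqrt n\bar\mu/\delta)},\qquad C'\gtrsim\frac{n\log(1/\theta)}{\log(1+n^{1/4}\sqrt{\mu_x/\delta})}.$$
The first three bounds use only instances satisfying (B+).

The proof has two main ingredients. We replace the usual chain by a tree in which each client holds a matching, so that all client Hessians are small. We then apply logarithmically slow cutoffs, which hide undiscovered coordinates while preserving convexity–concavity.

### Step 0: a hidden client

Start from $f_i=(\mu_xx^2-\mu_yy^2)/2$ on $\mathbb R^2$. Add $\pm n\sqrt{\mu_x}\,rx$ at a uniformly random client, with a random sign. No output succeeds for both signs.

The run agrees with the run on the unmodified instance unless the latter calls that client. This has probability at most $\min\{T,C'/(n-1)\}$. Hence
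$$T\ge1/4,\qquad C'\ge(n-1)/4.\tag{9}$$

### Step 1: quadratics on trees

Take a tree with root $\emptyset$, vertex set $V$ and depth $H$, in which every vertex above depth $H$ has $h$ children. Attach orthonormal vectors $U_w$ to the vertices, and write $z_w=\langle U_w,z\rangle$. Node $i$ holds a set $E_i$ of edges, and every edge is held by the same fraction $\pi$ of the nodes. Put
$$f_i(z)=\tfrac34\big(\mu_x\|x\|^2-\mu_y\|y\|^2\big)+\gamma_0\|x\|^2-bz_\emptyset+a\sum_{(w,w')\in E_i}z_wz_{w'},\tag{10}$$
and let $\gamma=a\pi\sqrt h$. We use four instances.

* **I.** The tree is a path, every node holds every edge, and $a=\gamma=L/16$.
* **II.** The tree is a path. Exactly $\lfloor(n-1)/2\rfloor$ clients hold the odd edges, and as many other clients hold the even edges. Here $a=\delta/16$ and $\gamma\ge\delta/64$.
* **III.** The vertices are the words over $\{2,\dots,n\}$ of length at most $H$ that do not start with 2 and have no two equal consecutive letters. Client $i$ holds all edges $(w,wi)$. Here $h=n-2$, $a=\delta/16$ and $\gamma=a\sqrt{n-2}/n\asymp\delta/\sqrt n$.
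* **IV.** The tree, the edge sets and $a$ are as in III.

In I–III, $\gamma_0=0$, and $U_w$ lies in the $x$-space at even depths and in the $y$-space at odd depths. In IV, $\gamma_0=\gamma$ and all $U_w$ lie in the $x$-space. In II–IV each $E_i$ is a matching and $E_1$ is empty. Instances I and II adapt the chains of [20] and [2, 21].

Let $u_j=h^{-j/2}\sum_{\mathrm{depth}(w)=j}U_w$. At a point $\tilde z=\sum_{j=0}^Ht_ju_j$, the mean over $i$ of the last term in (10) has gradient $\gamma\sum_j(t_{j-1}+t_{j+1})u_j$, where $t_{-1}=t_{H+1}=0$.

We choose $q\in(0,1)$ and $t_0,\dots,t_H$ as follows, with $c=0.9r\sqrt{1-q^2}$.

* In I–III, let $q^{-1}-q=3\bar\mu/(2\gamma)$ and $t_j=c(-1)^{\lfloor j/2\rfloor}q^j/\sqrt{\mu_j}$. Here $\mu_j$ is $\mu_x$ for even $j$ and $\mu_y$ for odd $j$.
* In IV, let $q^{-1}+q-2=3\mu_x/(2\gamma)$ and $t_j=c(-q)^j/\sqrt{\mu_x}$.

Substitution shows that the coefficient of $u_j$ in $\nabla f(\tilde z)$ vanishes for $0<j<H$. Choose $b$ to make it vanish for $j=0$ as well. Then $\|\tilde z\|_M\le0.9r$, and $\|F(\tilde z)\|\to0$ as $H\to\infty$. Moreover,
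$$\log\frac1q\le\log\Big(1+\frac{3\bar\mu}{2\gamma}\Big)\ \text{ in I–III},\qquad\log\frac1q\le2\log\Big(1+\sqrt{\frac{3\mu_x}{2\gamma}}\Big)\ \text{ in IV}.\tag{11}$$

### Step 2: slow cutoffs

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For $s>0$ and $0<\nu\le1$ define, in any dimension,
$$\omega_s(z)=\chi\big(\nu\log(\|z\|/s)\big),\qquad\omega_s(0)=0.$$
This function is 0 for $\|z\|\le s$ and 1 for $\|z\|\ge se^{1/\nu}$. It satisfies $\|\nabla\omega_s\|=O(\nu/\|z\|)$ and $\|\nabla^2\omega_s\|=O(\nu/\|z\|^2)$.

If $g(0)=0$, $\nabla g(0)=0$ and $\|\nabla^2g\|=O(1)$, then $|g|=O(\|z\|^2)$ and $\|\nabla g\|=O(\|z\|)$. The product rule gives, in operator norm,
$$\nabla^2(\omega_sg)=\omega_s\nabla^2g+O(\nu).\tag{12}$$
The same holds with $1-\omega_s$ in place of $\omega_s$.

Put $R_0=r/\sqrt{\mu_x}$ and $R_1=R_0e^{1/\nu}$. Replace the last term of (10) by
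$$a\big(1-\omega_{R_0}(z)\big)\sum_{(w,w')\in E_i}\omega_s(z_w,z_{w'})\,z_wz_{w'}.\tag{13}$$
Each $E_i$ is a union of at most two matchings. Applying (12) twice shows that the Hessian of (13) is $aP_i(z)+O(a\nu)$, where $P_i(z)$ is an adjacency matrix of $E_i$ with weights in $[0,1]$. The error bound is uniform in $z$, $H$, $s$ and the dimension.

Fix $\nu$ small enough. Then the instance is admissible, for the following reasons.

* In I–III the $xx$ and $yy$ blocks of $P_i$ vanish. The slack in the first term of (10) absorbs the error, so every $f_i$ is $(\mu_x,\mu_y)$-strongly convex–concave.
* In IV, apply $2|z_wz_{w'}|\le z_w^2/\sqrt h+\sqrt h\,z_{w'}^2$ to each parent $w$ and child $w'$. This gives $\|\sum_iP_i\|\le2\sqrt h$, that is, $\|\frac an\sum_iP_i\|\le2\gamma_0$. So $f$ is $(\mu_x,\mu_y)$-strongly convex–concave.
* In all cases $\|\nabla^2f_i\|\le\frac32\mu_y+3a+O(a\nu)\le L$.
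* Pairwise Hessian differences vanish in I, and have norm at most $2a+O(a\nu)\le\delta$ in II–IV.

We have $\|\tilde z\|<R_0$, and each inner cutoff changes the gradient by $O(ase^{1/\nu})$. Since $\tilde z\in Z$, inequality (2) gives $\|\tilde z-z^*\|_M\le\|F(\tilde z)\|_{M^{-1}}$. Taking $H$ large and then $s$ small makes this distance arbitrarily small, uniformly in the dimension and in $(U_w)$. In particular, $\|z^*\|_M\le r$.

### Step 3: undiscovered coordinates stay small

We use a random rotation argument in the style of [22]. Let the $x$- and $y$-spaces have dimension $d'$. Draw the orthonormal families in the two spaces uniformly and independently.

Consider an *idealized run* in which each node carries a set $W$ of known vertices, initially $\{\emptyset\}$. A call at node $i$ is answered using only those edges in (13) that meet $W$. The endpoints of these edges are then added to $W$. Contacted clients start with the server's set, and at the end of the round the server takes the union. Truncate the run after $20T$ rounds or $20Q$ calls per node.

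Fix a node and one of its at most $20Q$ calls, or fix the output. Condition on the algorithm's random seed. Reveal the vectors $U_w$ as they become known, processing this node first within each round, until the chosen point $z$ is determined.

At that moment the revealed vectors are exactly those indexed by the node's set $W$. The choice of each vector to reveal depended only on earlier ones. So each $U_w$ with $w\notin W$ is conditionally uniform on the unit sphere of a subspace of dimension at least $d'-|V|$. The conditional mean of $z_w^2$ is therefore at most $\|z\|^2/(d'-|V|)$.

By Markov's inequality and a union bound, for large $d'$ the following event has probability at least $0.9$:

> Every query or output $z$ with $\|z\|\le R_1$ satisfies $|z_w|<s/2$ for all $w$ outside the current set $W$.

On this event, every omitted edge term vanishes near each query with $\|z\|\le R_1$. If $\|z\|>R_1$, all of (13) vanishes near $z$. So the idealized answers are correct, and by induction the real run agrees with the idealized run until truncation.

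With probability at least $3/4-3/20=0.6$, the real run succeeds within $20T$ rounds, $20C$ contacts and $20Q$ calls. Fix an outcome on which both events hold. Its output satisfies $\|\hat z\|\le\frac54R_0\le R_1$.

### Step 4: counting

We claim that the final set $W$ contains at most half of the vertices of each depth $j\ge k$, where
$$k=\lfloor20Q\rfloor+1\ \text{ in I},\qquad k=\lfloor20T\rfloor+1\ \text{ in II},\qquad k=\lceil40eC'/h\rceil\ \text{ in III and IV}.$$

In I, each call increases the known depth by at most one. In II, each round increases it by at most one, because a client holds a matching and the server holds no edges.

In III and IV, list in order the clients in those contacts during which a call is made. The list has length at most $20C'$. A contact with client $i$ adds only words $wi$ with $w$ known before the contact, however many calls it makes. So every known word is a subsequence of the list. For $j\ge k$, the number of known words of length $j$ is therefore at most
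$$\binom{\lfloor20C'\rfloor}{j}\le\Big(\frac{20eC'}j\Big)^j\le\frac{h^j}2.$$
This proves the claim.

Restricting to the coordinates outside $W$, we obtain
$$\|\hat z-z^*\|_M\ge\Big(\frac{c^2}2\sum_{j=k}^Hq^{2j}\Big)^{1/2}-s\sqrt{\mu_y|V|}-\|\tilde z-z^*\|_M.$$
The number $k$ does not depend on $H$, $s$ or $d'$, and the first term tends to $0.9rq^k/\sqrt2$ as $H\to\infty$. We may therefore choose $H$, then $s$, then $d'$ in advance so that the right side is at least $rq^k/2$.

Success forces $q^k\le2\theta$. Since $\theta\le1/4$,
$$k\ge\frac{\log(1/\theta)}{2\log(1/q)}.$$
By (9), $k=O(Q)$ in I, $k=O(T)$ in II, and $k=O(C'/n)$ in III and IV. Together with (9) and (11), this proves Proposition 6. ∎

### Proof of Theorem 4

We have $n/\Gamma(\mu_x,\mu_y)=\min\{\sqrt n\bar\mu/\delta,\ n^{1/4}\sqrt{\mu_x/\delta}\}$. So Proposition 6 gives the three lower bounds for Theorem 3. With $\theta=1/4$ it gives, in particular,
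$$T\gtrsim\delta/\bar\mu,\qquad Q\gtrsim L/\bar\mu,\qquad\min(C,Q)\gtrsim n+\Gamma(\mu_x,\mu_y).\tag{14}$$

For Theorem 1, take $\mu_x=128\varepsilon/D_x^2$, $\mu_y=128\varepsilon/D_y^2$ and $r^2=32\varepsilon$. The two balls in Proposition 6 then have diameters $D_x$ and $D_y$. Since $\mathrm{Gap}(\hat z)\ge\frac12\|\hat z-z^*\|_M^2$, a gap of at most $\varepsilon$ implies $\|\hat z-z^*\|_M\le r/4$. Now apply (14).

For Theorem 2, take $Z=\mathbb R^d$, $\mu_x=\mu_y=\mu=4\varepsilon/R$ and $r=\sqrt\mu R$. Then $\|F(\hat z)\|\le\varepsilon$ implies $\|\hat z-z^*\|\le R/4$, and (14) applies again.

Finally, suppose $\mu_x=\mu_y=\mu$, and put $t=\sqrt n\mu/\delta$. Since $\log(1+t)\le2\log(1+\sqrt t)$, the bound from instance III implies the bound from IV up to a constant. Instances satisfying (B+) therefore suffice in all balanced cases. ∎
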